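\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\Proof}{{\sl Proof.}\ }
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\wh}{\mathrm{wh}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\UU}{\mathcal{U}}

\title[Stably tame automorphisms of solvable Lie algebras]{Stably tame automorphisms of relatively free solvable Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F_n=L_n/V$ be a free algebra of an arbitrary solvable variety of Lie algebras over an infinite field. We prove that an automorphism of $F_n$ is stably tame if and only if its Jacobian matrix is trivial in the Whitehead group of the multiplication algebra. It follows that an automorphism which can be lifted to $L_n/[V,V]$ can be lifted, after adding variables, to the free Lie algebra, and that every primitive element of $F_n$ is stably tame.

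We also prove that every automorphism of a free polynilpotent Lie algebra becomes, after adding variables, the product of one Chein automorphism and a tame automorphism. For free solvable Lie algebras we determine all stable obstructions to tameness explicitly.
\end{abstract}

\maketitle

\noindent {\bf Mathematics Subject Classification (2020):} 17B40, 17B01, 17B30, 19B99.

\noindent {\bf Key words:} Stably tame automorphism, free solvable Lie algebra, Whitehead group.

\tableofcontents

\section{Introduction}

By a theorem of Cohn \cite{Cohn} from 1964, the automorphism group of a free Lie algebra $L_n$ of finite rank $n$ over a field is generated by elementary automorphisms. Hence an automorphism of a relatively free Lie algebra $L_n/V$ is tame precisely when it can be lifted to $L_n$. The basic problem, for relatively free Lie algebras as for relatively free groups, is to recognize the automorphisms that can be lifted and to describe the remaining ones.

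The metabelian case is understood best. Chein \cite{Chein} found a wild automorphism of the free metabelian group of rank $3$, while Bachmuth and Mochizuki \cite{BM} and Roman'kov \cite{Romankov} proved that there are none in ranks $n\geq 4$. For the free metabelian Lie algebra $M_n$ of rank $n\geq 4$ in characteristic zero, Bryant and Drensky \cite{BD2} proved in 1993 that the tame automorphisms are dense in the power series topology. Umirbaev recently proved \cite{U1,U2} that all automorphisms of $M_n$, $n\geq 4$, over any field are almost tame, that is, they are products of Chein automorphisms, each of which moves a single variable. He then showed \cite{U3} that the Chein automorphism
\begin{equation}\label{cubic}
(x_1+[[x_2,x_3],x_1],x_2,\ldots,x_n)
\end{equation}
is wild. These proofs use the theorems of Suslin and Tulenbaev on matrices over commutative polynomial rings.

For larger solvable varieties the known results are mostly negative. Drensky \cite{Drensky}, Papistas \cite{Papistas}, and Bahturin and Shpilrain \cite{BS} found wild automorphisms in all polynilpotent varieties other than the abelian and metabelian ones (see also \cite{SU}). Bryant and Drensky \cite{BD1} gave a necessary condition for tameness in terms of the trace of the Jacobian matrix. On the level of derivations, and after adding variables, this condition is also sufficient by the results of Satoh \cite{Satoh} and Powell \cite{Powell}. But such results concern only nilpotent quotients, and the automorphism (\ref{cubic}) shows that these quotients do not detect all wild automorphisms. As far as we know, neither a criterion of tameness nor a set of generators has been found for free solvable Lie algebras of derived length $\geq 3$, even if one is allowed to add variables.

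An automorphism is called {\em stably tame} if it becomes tame after adding finitely many fixed variables. Smith \cite{Smith} proved that the Nagata automorphism is stably tame, and Berson, van den Essen, and Wright \cite{BEW} proved the same for all polynomial automorphisms in two variables over a regular ring.

In this paper we solve the stable form of the lifting problem for all solvable varieties of Lie algebras over an infinite field. We prove (Theorems \ref{t1} and \ref{t2}) that the following conditions on an automorphism $\phi$ of a solvable relatively free algebra $L_n/V$ are equivalent:

$(a)$ $\phi$ is stably tame;

$(b)$ the Jacobian matrix of $\phi$ is trivial in the Whitehead group of the multiplication algebra;

$(c)$ after adding variables, $\phi$ can be lifted to the quotient of the free Lie algebra by $[V,V]$.

In particular, every primitive element of $L_n/V$ is the image of a primitive element of a free Lie algebra of larger rank. We also prove (Theorem \ref{t3}) that every automorphism of a free polynilpotent Lie algebra is stably the product of a single Chein automorphism and a tame automorphism. For free solvable Lie algebras we determine exactly when two such Chein automorphisms differ by a stably tame one.

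Our results are stable: the number of added variables depends on the automorphism. In the metabelian case the results of \cite{U2}, which hold in a fixed rank and over any field, are therefore sharper. Some stabilization is unavoidable, since the nontrivial exponential automorphisms of $M_2$ are wild, while those of lower degree $\geq 5$ become tame in $M_5$ \cite[Lemma 4]{U1}.

Several of our tools have predecessors. Classes of Fox Jacobians in $K_1$ were used by Lustig and Moriah \cite{LM} to distinguish generating systems of groups. The plan of approximating first and then removing the error with new variables comes from \cite{BEW}. Families of tame automorphisms with wild limits were constructed by Edo and Poloni \cite{EP}. The construction in Section 5 was suggested by Gromov's composed sprays \cite{Gromov}.

Section 2 contains the definitions and the precise form of the criterion. In Section 3 we study matrix automorphisms and Chein automorphisms. In Section 4 we approximate an arbitrary automorphism, keeping the degrees under control. In Section 5 we remove the error of this approximation and prove the criterion. Section 6 deals with liftings and with polynilpotent varieties.

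\section{Automorphisms of relatively free Lie algebras}

Throughout the paper $K$ is an infinite field, $L$ is the free Lie algebra over $K$ on the set $X=\{x_1,x_2,\ldots\}$, and $F=L/V$, where $V\neq L$ is a verbal ideal. Since $K$ is infinite, verbal ideals are homogeneous in each variable. For $Y\subseteq X$ let $F(Y)$ be the subalgebra generated by $Y$, and set $F_n=F(x_1,\ldots,x_n)$. Setting the variables outside $Y$ equal to zero gives a retraction of $F$ onto $F(Y)$.

The letters $x,y,z,t$ denote variables or finite columns of distinct variables. A variable is {\em new} if it does not occur in the finitely many elements under consideration. When describing an endomorphism we list only the variables that it moves. Products are defined by $(\phi\psi)(f)=\phi(\psi(f))$.

An automorphism $x_i\mapsto \alpha x_i+f$, where $\alpha\in K^*$ and $f$ does not involve $x_i$, is {\em elementary}. Any automorphism that moves only one variable is a {\em Chein automorphism}. We extend automorphisms of $F_n$ to $F$ by fixing the other variables, and set
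\[
G=\bigcup_n\Aut(F_n).
\]
Let $T$ be the subgroup of $G$ generated by the elementary automorphisms. Thus an automorphism of $F_n$ is stably tame if and only if it belongs to $T$.

The {\em multiplication algebra} $U$ of $F$ is the associative algebra of operators on $F$ generated by $1$ and all $\ad x_i : f\mapsto [x_i,f]$. Let $U(Y)$ be its unital subalgebra generated by all $\ad y$ with $y\in Y$. If $u\in U(Y)$ and $t\notin Y$, then $u=0$ if and only if $ut=0$ is an identity of $F$. Consequently, $U$ is graded, and every endomorphism $\phi$ of $F$ acts on $U$ so that $\phi(uf)=\phi(u)\phi(f)$.

Let $f\in F_n$ and let $t$ be a new variable. The {\em Fox derivative} $\partial f/\partial x_i$ is the element $u\in U(x_1,\ldots,x_n)$ such that $ut$ is the part of $f(\ldots,x_i+t,\ldots)$ linear in $t$. For columns $f$ and $x$ we write $\partial f/\partial x$ for the matrix $[\partial f_i/\partial x_j]$. The {\em Jacobian matrix} of $\phi\in\Aut(F(x))$ is $J(\phi)=\partial\phi(x)/\partial x$. The chain rule gives
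\[
J(\phi\psi)=\phi(J(\psi))\,J(\phi).
\]
In particular, $J(\phi)$ is invertible.

For a unital associative $K$-algebra $A$ let $K_1(A)=GL(A)/E(A)$ be the quotient of the stable general linear group by the subgroup generated by the elementary matrices \cite{Milnor2}. The {\em Whitehead group} $\Wh(A)$ is the quotient of $K_1(A)$ by the image of $K^*$. We write it additively and denote the class of a matrix $P$ by $[P]$. For $\phi\in G$ set
\[
\wh(\phi)=[J(\phi)]\in \Wh(U).
\]
Then
\begin{equation}\label{cocycle}
\wh(\phi\psi)=\wh(\phi)+\phi(\wh(\psi)).
\end{equation}
Clearly, $\wh$ vanishes on elementary automorphisms, and therefore on $T$. Our main result says that if $F$ is solvable, then $\wh$ vanishes only on $T$.

Let $N$ be an ideal of $F$. We call $\theta$ an {\em $N$-endomorphism} if $\theta(x_i)-x_i\in N$ for all $i$. The $N$-automorphisms form a group. If $N$ is abelian, then every Lie monomial with two entries from $N$ is zero. In this case every $N$-endomorphism $\theta$ satisfies
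\begin{align}
\theta(f)&=f+\sum_i\frac{\partial f}{\partial x_i}\,(\theta(x_i)-x_i), && f\in F, \label{taylor}\\
\theta(ug)&=u\,\theta(g), && u\in U,\ g\in N. \label{frozen}
\end{align}

\section{Matrix automorphisms and Chein automorphisms}

Let $Y\subset X$ be finite, let $A\in GL_r(U(Y))$, and let $t$ be a column of $r$ variables outside $Y$. We call
\[
\lambda(A,t) : t\mapsto At
\]
a {\em matrix automorphism}. We have $\lambda(A,t)\lambda(B,t)=\lambda(BA,t)$. Hence $\lambda(A,t)\in T$ if $A$ is a product of elementary matrices over $U(Y)$ and invertible matrices over $K$. The Jacobian matrix of $\lambda(A,t)$ is block triangular, and so $\wh(\lambda(A,t))=[A]$.

Let $H$ be the subgroup of $G$ generated by $T$ and all matrix automorphisms.

\begin{lemma}\label{l1}
If $\phi\in H$ and $\wh(\phi)=0$, then $\phi\in T$.
\end{lemma}
\Proof By Whitehead's lemma, $\mathrm{diag}(A,A^{-1})$ is a product of elementary matrices. Hence $\lambda(A,t)T=\lambda(A,t')T$ for a column $t'$ of new variables. Thus this coset does not depend on $t$, and we denote it by $\langle A\rangle$.

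Let $\eta\in G$ and choose $t$ new. Then $\eta\lambda(A,t)=\lambda(\eta(A),t)\eta$. Consequently, $\eta\langle A\rangle=\langle\eta(A)\rangle$ if $\eta\in T$. If $\eta$ is a matrix automorphism with matrix $B$, then for another new column $t'$ we get
\[
\eta\langle A\rangle=\lambda(\eta(A),t)\lambda(B,t')T=\langle \mathrm{diag}(\eta(A),B)\rangle .
\]
Since $T=\langle 1\rangle$, it follows that every $\phi\in H$ lies in some coset $\langle A\rangle$. Then $\wh(\phi)=[A]$ by (\ref{cocycle}). If $[A]=0$, then some matrix $\mathrm{diag}(A,I)$ is a product of elementary matrices and a matrix over $K$. Therefore $\langle A\rangle=\langle\mathrm{diag}(A,I)\rangle=T$. $\Box$

\medskip

From here until Theorem \ref{t1} we fix a verbal ideal $R$ of $F$ such that the ideal
\[
N=[R,R]
\]
is abelian. Our aim is to show that all $N$-automorphisms from $G$ belong to $H$. For $c\in R$ we write $c^k$ instead of $(\ad c)^k$. Note that $c^2F\subseteq N$.

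\begin{lemma}\label{l2}
Let $Y\subset X$ be finite and let $D$ be the ideal of $F$ generated by $N\cap F(Y)$. If $z$ is a column of variables outside $Y$ and $f$ is a column of elements of $D$, then $z\mapsto z+f$ is an automorphism and belongs to $H$.
\end{lemma}
\Proof By (\ref{frozen}), every endomorphism of this form fixes $D$ pointwise. Hence these endomorphisms form an abelian group, in which the increments are added under composition. In particular, we may assume that $z$ is a single variable.

Let $y$ be a new variable and let $\sigma_\mu : z\mapsto z+\mu y$, where $\mu\in K$. Write
\[
\sigma_\mu(f)=f_0+\mu f_1+\ldots+\mu^d f_d,\qquad f_0=f,\quad f_1=uy,\quad u=\partial f/\partial z .
\]
All $f_i$ lie in $D$, since $\sigma_\mu(D)=D$ and $K$ is infinite. For $\alpha\in K$ let $\epsilon$ be the elementary automorphism $y\mapsto y+\alpha f$. Then $\sigma_\mu\epsilon\sigma_\mu^{-1}\in T$ is given by
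\[
z\mapsto z-\alpha\mu\,\sigma_\mu(f),\qquad y\mapsto y+\alpha\,\sigma_\mu(f).
\]
Take distinct $\mu_0,\ldots,\mu_{d+1}\in K$ and choose $\alpha_j\in K$ such that $\sum_j\alpha_j\mu_j^i=\delta_{i1}$ for $0\leq i\leq d+1$. The product of the corresponding automorphisms is
\[
z\mapsto z-f,\qquad y\mapsto y+uy,
\]
and it belongs to $T$. Since $uy\in D$, the maps $y\mapsto (1\pm u)y$ are mutually inverse. Hence $u^2=0$ and they are matrix automorphisms. It follows that $z\mapsto z-f$ and its inverse belong to $H$. $\Box$

\medskip

The next lemma is a nonlinear version of the relation $[I+AB]=[I+BA]$ in $K_1$. New variables are used in it as in \cite{Smith}.

\begin{lemma}\label{l3}
Let $x$ be a column of variables, let $c_1,\ldots,c_r\in R\cap F(x)$, and let $N^*$ be the ideal of $F$ generated by $c_1^2N+\ldots+c_r^2N$. Then every $N^*$-automorphism $\phi\in G$ that fixes $x$ belongs to $H$.
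\end{lemma}
\Proof Let $\phi\in\Aut(F(x,z))$. We can write
\[
\phi(z)=z+PQg,
\]
where $P$ is a matrix over $U$, $Q$ is a diagonal matrix with diagonal entries of the form $c_i^2$, and $g$ is a column over $N$. Applying the retraction, we may assume that $P$ and $g$ involve only $x$ and $z$. Let $t$ be a column of new variables of the same length as $g$, and set
\[
\rho : z\mapsto z+PQt,\qquad \beta : t\mapsto t+g.
\]
Clearly, $\beta\in T$. The entries of $Qt$ lie in $N\cap F(x,t)$, so $\rho\in H$ by Lemma \ref{l2}. Since $\phi$ fixes $Qt$, formula (\ref{frozen}) gives
\[
\phi\rho(z)=z+PQg+PQt=\beta\rho(z).
\]
Thus $\eta=\rho^{-1}\beta^{-1}\phi\rho$ fixes $x$ and $z$. By (\ref{taylor}),
\[
\eta(t)=\rho^{-1}(t-g)=At-g,\qquad A=I+\frac{\partial g}{\partial z}PQ .
\]
The entries of $A$ lie in $U(x,z)$. The invertible matrix $J(\eta)$ is block triangular with diagonal blocks $I$ and $A$. Hence $A$ is invertible over $U(x,z,t)$, and, setting $t=0$, over $U(x,z)$. Therefore $\eta=\lambda(A,t)\beta^{-1}\in H$ and $\phi\in H$. $\Box$

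\section{Approximation by tame automorphisms}

A map $\gamma : K\to\Aut(F(z))$ will be called a {\em tame family} if the entries of $\gamma(\mu)(z)$ and $\gamma(\mu)^{-1}(z)$ are polynomials in $\mu$ with coefficients in $F(z)$, and $\gamma(\mu)\in T$ for all but finitely many $\mu$. Products, inverses, and shifts $\mu\mapsto\gamma(\mu+\alpha)$ of tame families are tame families.

\begin{lemma}\label{l4}
For every $N$-automorphism $\phi\in G$ there exists a tame family $\gamma$ of $N$-automorphisms such that $\gamma(0)\in\phi H$.
\end{lemma}
\Proof Let $\phi\in\Aut(F(x))$, $\phi(x)=p(x)$, and $\phi^{-1}(x)=\bar p(x)$. Let $y$ be a column of new variables of the same length as $x$. Since $\bar p(p(x))=x$, the column
\[
v_\mu=\mu^{-1}\big(\bar p(p(x)+\mu y)-x\big)
\]
is a polynomial in $\mu$. Define $\psi_\mu$ by
\[
x\mapsto p(x)+\mu y,\qquad y\mapsto v_\mu .
\]
If $\mu\neq 0$, then $\psi_\mu\in T$, since each step of
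\[
(x,y)\to (x,\,p(x)+\mu y)\to (v_\mu,\,p(x)+\mu y)\to (p(x)+\mu y,\,v_\mu)
\]
is a sequence of elementary transformations. The inverse of $\psi_\mu$ is
\[
x\mapsto \bar p(x)-\mu y,\qquad y\mapsto \mu^{-1}\big(x-p(\bar p(x)-\mu y)\big).
\]
It is also polynomial in $\mu$, and so it remains the inverse at $\mu=0$. We have $v_0=\phi(J(\phi^{-1}))y$, that is, $\psi_0=\phi\,\lambda(J(\phi^{-1}),y)$.

Modulo $N$, the automorphism $\psi_\mu$ coincides with the linear automorphism $\sigma_\mu : x\mapsto x+\mu y$. This is clear for $\mu\neq0$, and hence holds for all $\mu$. It remains to set $\gamma(\mu)=\psi_\mu\sigma_\mu^{-1}$. $\Box$

\medskip

It is essential in the next proposition that the elements $c_i$ do not depend on $e$.

\begin{proposition}\label{p1}
Let $\phi\in G$ be an $N$-automorphism. There exist a column of variables $z$ and elements $c_1,\ldots,c_r\in R\cap F(z)$ with the following property. For every $e\geq 1$ the coset $\phi H$ contains an automorphism $\psi$ of $F(z)$ such that all entries of $\psi(z)-z$ belong to
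\[
c_1^e(N\cap F(z))+\ldots+c_r^e(N\cap F(z)).
\]
\end{proposition}
\Proof Let $\gamma : K\to\Aut(F(z))$ be the family from Lemma \ref{l4}, and let $m$ be the length of $z$. Choose $b\geq1$ such that the entries of all $\gamma(\mu)^{\pm1}(z)$ have degree at most $b+1$.

$(a)$ Set $R_1=R\cap F(z)$ and $R_{i+1}=[R_1,R_i]$. These are homogeneous ideals of $F(z)$, and the retraction onto $F(z)$ shows that $R_2=N\cap F(z)$. For $j\geq1$ set
\[
P_j=\sum_{i\geq j}\{f\in R_{i+1} \mid \deg f\leq bi+1\}.
\]
If $g\in R_{l+1}$, then $f\mapsto(\partial f/\partial z_s)g$ is a derivation of $F(z)$ with values in $R_{l+1}$. It maps $R_{i+1}$ into $R_{i+l+1}$ and raises degrees by at most $\deg g-1$. Consequently,
\[
\frac{\partial f}{\partial z_s}\,g\in P_{2j}\subseteq P_{j+1}\qquad\text{for all } f,g\in P_j .
\]
Let $\Gamma_j$ be the set of all $\theta\in\Aut(F(z))$ such that $\theta^{\pm1}(z)-z\in P_j^m$. If $\theta,\eta\in\Gamma_j$, $\theta(z)=z+g$, and $\eta(z)=z+f$, then (\ref{taylor}) gives
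\[
\theta\eta(z)=z+f+g+\frac{\partial f}{\partial z}\,g .
\]
Hence $\Gamma_j$ is a group, and $\theta\mapsto\theta(z)-z$ induces a homomorphism
\[
\pi_j : \Gamma_j\to (P_j/P_{j+1})^m
\]
with kernel $\Gamma_{j+1}$.

$(b)$ We claim that for every $j$ there is a tame family $\gamma_j$ with values in $\Gamma_j$ such that $\gamma_j(0)\in\phi H$. We can take $\gamma_1=\gamma$ by the choice of $b$. Suppose that $\gamma_j$ is given. Then $\pi_j(\gamma_j(\mu))$ is a polynomial in $\mu$. Choose $\alpha\in K$ such that $\gamma_j(\alpha)\in T$, and replace $\gamma_j$ by the tame family
\[
\mu\mapsto\gamma_j(\mu)\,\gamma_j(\mu+\alpha)^{-1}.
\]
Its value at $0$ is still in $\phi H$, and the polynomial is replaced by its finite difference. After finitely many such steps the polynomial becomes zero, and we obtain $\gamma_{j+1}$.

$(c)$ Let $c_1,\ldots,c_r$, $r\geq1$, span the finite-dimensional space $W$ of all elements of $R_1$ of degree at most $2b$. Take $j=2re+2$. The space $P_j$ is spanned by the elements
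\begin{equation}\label{long}
\ad a_1\cdots\ad a_{i-1}\,[a_i,a_{i+1}],\qquad i\geq j,
\end{equation}
where $a_1,\ldots,a_{i+1}\in R_1$ are homogeneous and the sum of their degrees is at most $bi+1$. Since $bi+1\leq(2b+1)i/2$, at most $i/2$ of these elements have degree greater than $2b$. Thus at least $i/2-1\geq re$ of the elements $a_1,\ldots,a_{i-1}$ belong to $W$.

The operators $\ad a$, $a\in R$, commute on $N$, because $[R,R]=N$ is abelian. Move the operators coming from $W$ to the left and express them through $c_1,\ldots,c_r$. In each of the resulting monomials some $c_l$ occurs at least $e$ times. Therefore (\ref{long}) belongs to $\sum_l c_l^eR_2$, and we can take $\psi=\gamma_j(0)$. $\Box$

\section{Stably tame automorphisms}

Lemma \ref{l3} cannot be applied directly to the automorphisms given by Proposition \ref{p1}, since they move the variables on which the $c_i$ depend. We now transfer their action to new variables.

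Let $S$ be the commutative algebra of operators on $N$ generated by $1$ and all $\ad c$, $c\in R$. Since $R$ is an ideal, commutation with $\ad x_i$ is a derivation of $S$. Consequently, if $\cc$ is an ideal of $S$, $D\subseteq N$ is an ideal of $F$, and $u\in U$ has degree at most $k$, then
\begin{equation}\label{order}
u\,\cc^hD\subseteq \cc^{h-k}D .
\end{equation}
Here $\cc^h=S$ for $h\leq 0$.

\begin{proposition}\label{p2}
Let $x$ be a column of $m$ variables and let $c_1,\ldots,c_r\in R\cap F(x)$. There exists $e$ such that $H$ contains every $\psi\in\Aut(F(x))$ for which all entries of $\psi(x)-x$ belong to $\sum_i c_i^e(N\cap F(x))$.
\end{proposition}
\Proof We construct $\Phi\in T$, independent of $\psi$, and show that $\psi$ acts on $\Phi(x)$ in the same way as an automorphism from Lemma \ref{l2}.

$(a)$ Let $y$ be a column of $m$ new variables. The element $c_i(x+\mu y)$ is a polynomial in $\mu$ with constant term $c_i$. By interpolation, $c_i$ is a linear combination of its values at finitely many nonzero $\mu$. List all these values, for all $i$, as
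\[
d_l=c_{i(l)}(x+\mu_ly)\in R,\qquad \mu_l\neq0,\quad 1\leq l\leq q .
\]
Let $k$ be an upper bound for the degrees of the operators $d_l^2$, and set $a=k+3$. Take disjoint columns $t_1,\ldots,t_q$ of $m$ new variables each. Set $w_l=d_l^at_l\in N^m$ and define $\Phi_l$ by
\[
x\mapsto x+w_l,\qquad y\mapsto y-\mu_l^{-1}w_l .
\]
This map fixes $x+\mu_ly$ and $t_l$, and $w_l$ depends only on these elements. Hence $\Phi_l$ is linearly conjugate to a product of $m$ elementary automorphisms. Thus $\Phi=\Phi_1\Phi_2\cdots\Phi_q$ is an $N$-automorphism from $T$.

$(b)$ Let $z$ be the column formed by $x$ and $y$, and set $z_0=z$, $z_l=\Phi_1\cdots\Phi_l(z)$. Then
\[
z_l=z_{l-1}+E_l\,w_l(z_{l-1},t_l),\qquad E_l=\begin{bmatrix} I\\ -\mu_l^{-1}I\end{bmatrix}.
\]
The entries of $d_l^2t_l$ lie in $N$. By (\ref{frozen}) and (\ref{taylor}), for any columns $\xi$ and $\nu$ over $N$ we have
\begin{equation}\label{w}
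w_l(z+\xi,t_l+\nu)=w_l+d_l^{a-2}\,\frac{\partial(d_l^2t_l)}{\partial z}\,\xi+d_l^a\nu .
\end{equation}
Let $\theta$ be an $N$-automorphism that fixes $y$. Set
\[
f=\theta(x)-x,\qquad \nu_l=\theta(t_l)-t_l,\qquad \xi_l=\theta(z_l)-z_l .
\]
Both $z_{l-1}$ and $\theta(z_{l-1})$ are congruent to $z$ modulo $N$. Applying (\ref{w}) to each of them and subtracting, we get
\[
\xi_l=(I+B_l)\xi_{l-1}+E_l\,d_l^a\nu_l,\qquad B_l=E_l\,d_l^{k+1}\,\frac{\partial(d_l^2t_l)}{\partial z}.
\]
Solving this recursion and taking the first $m$ entries of $\xi_q$, we obtain
\begin{equation}\label{main}
\theta\Phi(x)-\Phi(x)=(I+C_0)f+\sum_{l=1}^q(I+C_l)\,d_l^a\nu_l .
\end{equation}
Here $C_l$ is an $m\times m$ matrix over $U$ which does not depend on $\theta$. Its entries are linear combinations of nonempty products of entries of $B_{l+1},\ldots,B_q$.

$(c)$ Let $D$ be the ideal of $F$ generated by all $c_i^2(N\cap F(x))$, and let $\cc_l$ be the ideal of $S$ generated by $\ad d_{l+1},\ldots,\ad d_q$. Every entry of $B_j$ has the form $d_j^{k+1}u$ with $\deg u\leq k$. By (\ref{order}),
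\begin{equation}\label{raise}
C_l\,(\cc_l^hD)^m\subseteq(\cc_l^{h+1}D)^m,\qquad h\geq0,\quad 0\leq l\leq q .
\end{equation}
Consider the space of columns
\[
\Omega=\sum_{l=1}^q(I+C_l)\,d_l^aD^m .
\]
We prove by descending induction on $l$ that $(\cc_l^{h_l}D)^m\subseteq\Omega$ for some $h_l\geq 1$. Since $\cc_q=0$, we can take $h_q=1$.

Suppose that $l\geq 1$ and $h=h_l$ is found. Let $k'\geq0$ be an upper bound for the degrees of the entries of $C_l$. For $g\in d_l^{a+hk'}D^m$ write
\[
g=(I+C_l)\sum_{i=0}^{h-1}(-C_l)^ig+(-C_l)^hg .
\]
By (\ref{order}), applied to the principal ideal generated by $\ad d_l$, we have $C_l^ig\in d_l^aD^m$ for all $i<h$. By (\ref{raise}), we have $C_l^hg\in(\cc_l^hD)^m\subseteq\Omega$. Hence $g\in\Omega$. Since $S$ is commutative,
\[
\cc_{l-1}^{\,h+a+hk'}\subseteq \cc_l^h+d_l^{a+hk'}S .
\]
Therefore we can take $h_{l-1}=h+a+hk'$.

$(d)$ Set $e=h_0+2$. Let $\psi$ be as in the statement and let $f=\psi(x)-x$. All $\ad c_i$ belong to $\cc_0$, so $f\in(\cc_0^{h_0}D)^m$. By (\ref{raise}) and $(c)$, there exist $\nu_1,\ldots,\nu_q\in D^m$ such that
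\[
(I+C_0)f=\sum_{l=1}^q(I+C_l)\,d_l^a\nu_l .
\]
Define $\beta$ by $t_l\mapsto t_l+\nu_l$ for all $l$. The ideal $D$ is generated by elements of $N\cap F(x)$, so $\beta\in H$ by Lemma \ref{l2}. Applying (\ref{main}) to $\psi$ and to $\beta$, we get $\psi\Phi(x)=\beta\Phi(x)$. Thus
\[
\psi'=\Phi^{-1}\beta^{-1}\psi\Phi
\]
fixes $x$. Let $N^*$ be the ideal from Lemma \ref{l3}. It contains $D$, so $\psi$ and $\beta$ are $N^*$-automorphisms. By (\ref{frozen}), $N^*$ is invariant under $\Phi^{\pm1}$. Hence $\psi'$ is also an $N^*$-automorphism. Lemma \ref{l3} gives $\psi'\in H$, and so $\psi\in H$. $\Box$

\begin{theorem}\label{t1}
Let $F$ be the free algebra of countable rank of a solvable variety of Lie algebras over an infinite field. An automorphism $\phi$ of $F_n$ is stably tame if and only if $\wh(\phi)=0$. Moreover, $\wh$ induces a bijection between the set of cosets $G/T$ and $\Wh(U)$.
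\end{theorem}
\Proof Let $\wh(\phi)=0$. We prove that $\phi\in T$ by induction on the derived length $s$ of $F$. If $s=1$, then $\phi$ is linear. Let $s\geq2$ and consider the terms $R=F^{(s-2)}$ and $N=F^{(s-1)}$ of the derived series. Then $N=[R,R]$ is abelian, and $F/N$ is a relatively free algebra of derived length $s-1$.

The natural map from $U$ onto the multiplication algebra of $F/N$ is compatible with Fox derivatives. By the induction hypothesis, $\phi$ induces on $F/N$ a product of elementary automorphisms. Lift this product to $\theta\in T$. Then $\phi\theta^{-1}$ is an $N$-automorphism. Take the elements $c_i$ given for it by Proposition \ref{p1}, and then the exponent $e$ given by Proposition \ref{p2}. These propositions show that the coset $\phi\theta^{-1}H$ meets $H$. Hence $\phi\in H$, and $\phi\in T$ by Lemma \ref{l1}.

By (\ref{cocycle}), we have $\wh(\psi)-\wh(\phi)=\phi(\wh(\phi^{-1}\psi))$ for all $\phi,\psi\in G$. Thus $\wh(\phi)=\wh(\psi)$ if and only if $\phi T=\psi T$. Every element of $\Wh(U)$ is the class of a matrix automorphism. $\Box$

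\begin{corollary}\label{c1}
Let $F$ be solvable. For every automorphism $(f_1,\ldots,f_n)$ of $F_n$ there exists a tame automorphism $(f_1,\ldots,f_n,g_{n+1},\ldots,g_m)$ of some $F_m$. In particular, every primitive element of $F_n$ is the image of a primitive element of some $L_m$.
\end{corollary}
\Proof Let $\phi=(f_1,\ldots,f_n)$ and let $y$ be a column of new variables. The automorphism $\phi\,\lambda(J(\phi^{-1}),y)$ agrees with $\phi$ on $F_n$. By (\ref{cocycle}), its class is $\wh(\phi)+\phi(\wh(\phi^{-1}))=0$. $\Box$

\medskip

One cannot always take $m=n$, since $M_3$ has non-tame primitive elements \cite{KR}.

\begin{corollary}\label{c2}
If $F$ is solvable, then every $\phi\in G$ is induced by an automorphism of the free Lie algebra $L$ of countable rank.
\end{corollary}
\Proof By Theorem \ref{t1}, we may assume that $\phi=\lambda(A,t_1)$, where $A$ is a matrix over $U(Y)$. Take disjoint columns $t_2,t_3,\ldots$ of new variables. By Whitehead's lemma, the automorphism $t_i\mapsto At_i$, $t_{i+1}\mapsto A^{-1}t_{i+1}$ lifts to an automorphism of the free Lie algebra on $Y,t_i,t_{i+1}$ that fixes $Y$. The lifts with odd $i$ together define an automorphism of $L$, and so do the lifts with even $i$. The product of these two automorphisms induces $\phi$. $\Box$

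\section{Liftings and stably almost tame automorphisms}

Denote by $\UU(\mathfrak g)$ the universal enveloping algebra of a Lie algebra $\mathfrak g$. Quillen \cite[\S6, Theorem 7]{Quillen} proved that $K_i(K)\to K_i(\UU(\mathfrak g))$ is an isomorphism for all $i$ if $\mathfrak g$ is finite-dimensional. We need the case $i=1$ without this restriction, and we adapt his argument.

\begin{lemma}\label{l5}
$\Wh(\UU(\mathfrak g))=0$ for every Lie algebra $\mathfrak g$ over $K$.
\end{lemma}
\Proof Let $K=A_0\subseteq A_1\subseteq\ldots$ be the standard filtration of $A=\UU(\mathfrak g)$, and let $B=\bigoplus_pA_ph^p\subseteq A[h]$ be the graded Rees algebra. Then $B/(h-1)B=A$, and $B/hB$ is a polynomial algebra, possibly in infinitely many variables. By a {\em resolution} we mean a resolution of finite length by finitely generated graded free modules. Call a graded $B$-module {\em small} if it has a resolution and is annihilated by a power of $h$.

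Since $h-1$ acts injectively on graded modules, the functor $M\mapsto M/(h-1)M$ is exact on them. It turns a resolution of a small module $M$, with homogeneous bases chosen, into an exact complex of based free $A$-modules. Let $\tau(M)\in\Wh(A)$ be the torsion of this complex \cite{Milnor1}.

A finite exact complex of finitely generated graded free $B$-modules is a direct sum of isomorphisms between graded free modules. The matrix of such an isomorphism, or of a change of homogeneous bases, is block triangular with diagonal blocks over $K$. Hence such a complex gives zero torsion. Applying this to the cone of a comparison map between two resolutions, we see that $\tau(M)$ is well defined. If $M'\subseteq M$ are small, then the cone of a chain map lifting the inclusion is a resolution of $M/M'$. Thus $M/M'$ is small and
\[
\tau(M/M')=\tau(M)-\tau(M').
\]
Clearly, $\tau(B/hB)=0$. It follows that every graded $B/hB$-module with a resolution over $B/hB$ is small and has zero torsion.

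Let $M$ be small, let $P$ be its resolution, and let $M'$ be the kernel of $h$ on $M$. Up to a shift of degrees, $M'\cong H_1(P/hP)$. The matrices of the complex $P/hP$ involve only finitely many variables. By Hilbert's syzygy theorem and flat base change, $M'$ has a resolution over $B/hB$. Hence $M/M'$ is small and $\tau(M)=\tau(M/M')$. By induction on the power of $h$ that annihilates $M$, we get $\tau(M)=0$.

Finally, let $Q\in GL_r(A)$, and let the entries of $Q^{\pm1}$ lie in $A_p$. The matrix $h^pQ$ defines an injective map of graded free $B$-modules. Its cokernel is annihilated by $h^{2p}$ and has torsion $\pm[Q]$. Therefore $[Q]=0$. $\Box$

\begin{lemma}\label{l6}
Let $V$ and $W$ be verbal ideals of $L$ with $V\subseteq[W,W]$. Then $\ad x_i\mapsto x_i$ defines a homomorphism from the multiplication algebra of $L/V$ onto $\UU(L/W)$.
\end{lemma}
\Proof The semidirect sum of $L/W$ and the left module $\UU(L/W)$, regarded as an abelian ideal, satisfies all identities from $[W,W]$. If $ut=0$ is an identity of $L/V$, then the substitution $t=1\in\UU(L/W)$ shows that $u$ vanishes in $\UU(L/W)$. $\Box$

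\begin{theorem}\label{t2}
Let $L/V$ be solvable and set $V_m=V\cap L_m$. An automorphism $\phi$ of $L_n/V_n$ is stably tame if and only if, for some $m\geq n$, its extension to $L_m/V_m$ is induced by an automorphism of $L_m/[V_m,V_m]$.
\end{theorem}
\Proof Tame automorphisms can be lifted. Conversely, if $\phi$ has a lifting as in the statement, then $\wh(\phi)$ is the class of the image of an invertible matrix over the multiplication algebra of $L/[V,V]$. By Lemma \ref{l6}, the map from this algebra to $U$ factors through $\UU(L/V)$. Hence $\wh(\phi)=0$ by Lemma \ref{l5}, and Theorem \ref{t1} applies. $\Box$

\medskip

Now let $W$ be a verbal ideal such that $L/W$ is solvable, and let $W^c$, $c\geq2$, be the $c$th term of the lower central series of $W$. All free polynilpotent Lie algebras have the form $F=L/W^c$, and all free solvable Lie algebras have this form with $c=2$. Let $\nn$ be the ideal of $U$ generated by all $\ad w$, $w\in W/W^c$. Then $\nn^c=0$. For $u\in\nn$ and a new variable $t$ we get the Chein automorphism
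\[
\chi(u) : t\mapsto t+ut .
\]
Its class is $[1+u]$, and the coset $\chi(u)T$ does not depend on $t$.

\begin{theorem}\label{t3}
Let $F=L/W^c$, where $L/W$ is solvable and $c\geq 2$.

$(a)$ Every $\phi\in G$ can be written as $\phi=\chi(u)\theta$ with $u\in\nn$ and $\theta\in T$.

$(b)$ If $c=2$, then $u$ is unique modulo $[\nn,U]$, and $\Wh(U)\cong\nn/[\nn,U]$. In particular, $\phi$ is stably tame if and only if $u\in[\nn,U]$.
\end{theorem}
\Proof $(a)$ Lemma \ref{l6} gives a homomorphism $U/\nn\to\UU(L/W)$, and the adjoint representation gives its inverse. Elementary matrices over $U/\nn$ can be lifted to $U$. Hence, by Lemma \ref{l5}, every class in $\Wh(U)$ contains a matrix congruent to $I$ modulo $\nn$. Since $\nn$ is nilpotent, elementary transformations reduce this matrix to a diagonal one with entries in $1+\nn$. Thus $\wh(\phi)=[1+u]$ for some $u\in\nn$, and $\phi\in\chi(u)T$ by Theorem \ref{t1}.

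$(b)$ Now $\nn^2=0$, so $u\mapsto[1+u]$ is a homomorphism from $\nn$ onto $\Wh(U)$. We have to show that its kernel is $[\nn,U]$. If $u\in\nn$ and $v\in U$, then $[1+uv]=[1+vu]$, since both are equal to the class of
\[
\begin{bmatrix}1&v\\-u&1\end{bmatrix}.
\]
Thus the kernel contains $[\nn,U]$.

For the converse we use $K_2$, as was done for polynomial rings in \cite{U3}. Let $[1+u]=0$ and let $k>\deg u$. Replacing $W$ by $W+L^{k+1}$ does not change the homogeneous components of $U$, $\nn$, and $[\nn,U]$ of degree at most $k$. So we may assume that $L/W$ is nilpotent. Then $U/\nn$ is a direct limit of enveloping algebras of finite-dimensional Lie algebras, and $K_2(U/\nn)=K_2(K)$ by Quillen's theorem. Hence the first map in the exact sequence \cite[\S6]{Milnor2}
\[
K_2(U)\to K_2(U/\nn)\to K_1(U,\nn)\to K_1(U)
\]
is surjective, and the last map is injective.

The class of $1+u$ in $K_1(U)$ comes from $K^*$, and the augmentation $U\to K$ shows that it is trivial. Therefore some matrix $\mathrm{diag}(1+u,I)$ is a product of conjugates of elementary matrices congruent to $I$ modulo $\nn$. Since $\nn^2=0$, the map $I+P\mapsto\mathrm{Tr}(P)+[\nn,U]$ is a homomorphism on the group of all matrices congruent to $I$ modulo $\nn$. It is invariant under conjugation by $GL(U)$ and vanishes on elementary matrices. Consequently, $u\in[\nn,U]$. $\Box$

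\medskip

For example, let $c=2$ and $W\neq L$, and let $w\in W$ be a nonzero homogeneous element of the least possible degree $d$. Then $d\geq 2$, and $\ad w\neq0$ because $[W,W]$ starts in degree $2d>d+1$. The space $[\nn,U]$ contains no nonzero elements of degree $d$. Hence $t\mapsto t+[w,t]$ remains wild after adding any number of variables. For $W=L^2$ this is Umirbaev's automorphism (\ref{cubic}).

\begin{thebibliography}{99}

\bibitem{BM} S. Bachmuth, H. Mochizuki, $\mathrm{Aut}(F)\to \mathrm{Aut}(F/F'')$ is surjective for free group $F$ of rank $\geq 4$. Trans. Amer. Math. Soc. 292 (1985), 81--101.

\bibitem{BS} Yu. Bahturin, V. Shpilrain, On generators of polynilpotent Lie algebras. Comm. Algebra 23 (1995), 4293--4302.

\bibitem{BEW} J. Berson, A. van den Essen, D. Wright, Stable tameness of two-dimensional polynomial automorphisms over a regular ring. Adv. Math. 230 (2012), 2176--2197.

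\bibitem{BD1} R.M. Bryant, V. Drensky, Obstructions to lifting automorphisms of free algebras. Comm. Algebra 21 (1993), 4361--4389.

\bibitem{BD2} R.M. Bryant, V. Drensky, Dense subgroups of the automorphism groups of free algebras. Canad. J. Math. 45 (1993), 1135--1154.

\bibitem{Chein} O. Chein, IA automorphisms of free and free metabelian groups. Comm. Pure Appl. Math. 21 (1968), 605--629.

\bibitem{Cohn} P.M. Cohn, Subalgebras of free associative algebras. Proc. London Math. Soc. (3) 14 (1964), 618--632.

\bibitem{Drensky} V. Drensky, Wild automorphisms of nilpotent-by-abelian Lie algebras. Manuscripta Math. 74 (1992), 133--141.

\bibitem{EP} E. Edo, P.-M. Poloni, On the closure of the tame automorphism group of affine three-space. Int. Math. Res. Not. IMRN (2015), no. 19, 9736--9750.

\bibitem{Gromov} M. Gromov, Oka's principle for holomorphic sections of elliptic bundles. J. Amer. Math. Soc. 2 (1989), 851--897.

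\bibitem{KR} A.N. Kabanov, V.A. Roman'kov, Strictly nontame primitive elements of a free metabelian Lie algebra of rank $3$. Sib. Math. J. 50 (2009), 66--76.

\bibitem{LM} M. Lustig, Y. Moriah, Generating systems of groups and Reidemeister--Whitehead torsion. J. Algebra 157 (1993), 170--198.

\bibitem{Milnor1} J. Milnor, Whitehead torsion. Bull. Amer. Math. Soc. 72 (1966), 358--426.

\bibitem{Milnor2} J. Milnor, Introduction to algebraic $K$-theory. Ann. of Math. Stud. 72, Princeton University Press, 1971.

\bibitem{Papistas} A.I. Papistas, Automorphisms of free polynilpotent Lie algebras. Comm. Algebra 21 (1993), 4391--4395.

\bibitem{Powell} G. Powell, On derivations of free algebras over operads and the generalized divergence. arXiv:2105.09123 (2021).

\bibitem{Quillen} D. Quillen, Higher algebraic $K$-theory. I. Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem{Romankov} V.A. Roman'kov, The automorphism group of a free metabelian group. The Interconnection Problems of Abstract and Applied Algebra, Novosibirsk, 1985, 53--80 (in Russian).

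\bibitem{Satoh} T. Satoh, On the lower central series of the IA-automorphism group of a free group. J. Pure Appl. Algebra 216 (2012), 709--717.

\bibitem{SU} I. Shestakov, U. Umirbaev, Tangent Lie algebras of automorphism groups of free algebras. arXiv:2507.20486 (2025).

\bibitem{Smith} M.K. Smith, Stably tame automorphisms. J. Pure Appl. Algebra 58 (1989), 209--212.

\bibitem{U1} U. Umirbaev, Automorphisms of free metabelian Lie algebras, I. arXiv:2406.12884 (2024).

\bibitem{U2} U. Umirbaev, Automorphisms of free metabelian Lie algebras, II. arXiv:2610.21954 (2026).

\bibitem{U3} U. Umirbaev, Wild automorphisms of free metabelian Lie and associative algebras. arXiv:2611.38290 (2026).

\end{thebibliography}
\end{document}
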